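\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\co}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Hurwitz theory of cuspidal elliptic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N=1,2,3,4,6$, Eskin--Okounkov and Engel wrote the generating function of tiled surfaces in a stratum of $N$-differentials as a sum over partitions. Its growth as $q\to1$ gives the Masur--Veech volume. Engel observed that the sum is defined and quasimodular for every $N$. He asked what it enumerates, and conjectured that it still computes volumes.

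We show that his brackets are virtual counts of curves over the quotient of the cuspidal cubic by $\langle\zeta_N\rangle$. We disprove the conjecture for all primes $N\geq5$. We then prove that it becomes true, for every $N$ and every stratum, when $q$ tends to $\zeta_N$ in place of $1$.
\end{abstract}
\maketitle

\section{Introduction}

A planar lattice can be invariant under $\zeta_N=e^{2\pi i/N}$ only if $N=1,2,3,4,6$. For these values there is an elliptic orbifold $E/\langle\zeta_N\rangle$, whose branched covers are surfaces tiled by squares, triangles or hexagons. Tiled surfaces are lattice points in the stratum $\mathcal H_N(\mu-N)$ of $N$-differentials with cone angles $2\pi\mu_i/N$. So their generating function $H_N^\circ(\mu,q)$ detects the volume of the stratum as $q\to1$. Eskin and Okounkov \cite{eo1,eo2} and Engel \cite{e1,e2} proved that this function is quasimodular by writing it as an average over partitions. The weight of a partition is
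$${\bf w}_N=\pm\frac{\langle1\rangle\langle N-1\rangle}{\langle0\rangle^2},$$
where $\langle r\rangle$ is the product of the hook lengths congruent to $r$ mod $N$.

This average makes sense for all $N$, and Engel proved that it is always quasimodular. The strata also exist for all $N$, and have finite volume \cite{ng}, but in general they contain no lattice to count. Engel \cite[\S6.4]{e1} asked whether the averages have an enumerative meaning. He also conjectured, in the form of a question, that for some constant $A_N$
\begin{equation}\label{conj}
\lim_{\ell\to\infty}\frac{(1-e^{-1/\ell})^{\dim}\,H_N^\circ(\mu,e^{-1/\ell})}{(A_N)^{\dim}\,\dim!}=\Vol(\mathcal H^1_N(\mu-N)).
\end{equation}

We first fix a normalization. In period coordinates the area is a Hermitian form, of rank $b$ and signature $\sigma$. Its kernel consists of the motions of the singularities whose angle is a multiple of $2\pi$. Choose coordinates in which the area is $\frac N2\sum_{j\leq b}\pm|z_j|^2$ and the remaining coordinates restrict on the kernel to the displacements of these singularities. The volume is the Lebesgue measure of the set of surfaces of area at most $1$. For $N=1$ this is the lattice normalization. If $N$ divides all $\mu_i$, then $\dim$ and $\Vol$ refer to the components of top dimension. These consist of $N$th powers of abelian differentials, and one singularity is held fixed.

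The series $H_N^\circ$ involves one normalizing constant $\gamma_\eta$ for each nonempty $N$-core $\eta$, see Definition \ref{series}. Our results hold for every choice of these constants. The main theorem is:

\begin{theorem}\label{main}
For every $N$ and every stratum of $N$-differentials of finite area,
$$\lim_{\ell\to\infty}\frac{(1-e^{-1/\ell})^{\dim}\,H_N^\circ(\mu,\zeta_Ne^{-1/\ell})}{\dim!}=i^{\sigma}\,\Vol(\mathcal H^1_N(\mu-N)).$$
\end{theorem}

The root of unity is necessary:

\begin{theorem}\label{false}
Let $N\geq5$ be prime. For no choice of $A_N$ does \eqref{conj} hold for both $\mu=(1,1,N-2)$ and $\mu=(1,2,N-3)$. The same is true if volumes are normalized by a basis of the $\Z[\zeta_N]$-module of periods.
\end{theorem}

The missing orbifold of order $N$ does exist if one allows a singularity, since the cuspidal cubic has automorphisms of all orders. Roughly:

\begin{theorem}\label{enum}
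For every $N$, Engel's brackets are generating functions of virtual counts of curves in $[(\C^2\times E)/\langle\zeta_N\rangle]$, where $E$ is the cuspidal cubic.
\end{theorem}

The proof of Theorem \ref{main} evaluates the limit by a finite formula with rational coefficients. Hence:

\begin{corollary}
For all $N$ and $\mu$, we have $\Vol(\mathcal H^1_N(\mu-N))\in\Q\cdot\pi^b$.
\end{corollary}

When no angle is a multiple of $2\pi$, the volume is an intersection number \cite{cmz}, which Sauvaget \cite{sa2} computed by a recursion. See \cite{mp,kdv} for recent work on completed volumes in that setting and their relation to the KdV hierarchy. For the other strata, intersection formulas were conjectured in \cite{cms,sa2}. For $N=1$, the passage between partitions and intersection theory is due to Sauvaget \cite{sa1} and Chen--M\"oller--Sauvaget--Zagier \cite{cmsz}, and it is the model for several of our steps.

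In Section \ref{weights}, we recall the weights and prove Theorems \ref{false} and \ref{enum}. In Section \ref{top}, we find the parts of top weight of the functions being averaged. In Section \ref{vertex}, we compute the growth of the averages as $q\to\zeta_N$. The leading coefficient satisfies a recursion which removes the angles divisible by $2\pi$ one at a time.

In Section \ref{moduli}, we show that volumes have the same initial values, using Hurwitz--Hodge integrals, and satisfy the same recursion, using the divergence theorem on the stratum. The appendix contains a numerical example.

\section{Weights and the cuspidal cubic}\label{weights}

\subsection{The brackets}
We use the Fock space notation $v_\lambda$, $\alpha_n$, $H$ of \cite{e1}, and put $\varsigma(z)=e^{z/2}-e^{-z/2}$. The {\it beads} of $\lambda$ are the numbers $(\lambda_i-i+\frac12)/N$. They lie in $X=\frac1N(\Z+\frac12)$, and the {\it class} of a bead is $\lambda_i-i$ mod $N$. The beads of class $r$ are the numbers $c_r+\lambda^r_i-i+\frac12$, where $\lambda^r$ is the $r$th $N$-quotient. The charges $c_r$ have sum zero and encode the $N$-core $\eta$. For the empty core they are $c_r^\emptyset=(2r+1-N)/2N$, where $0\leq r<N$, and in general
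$$|\eta|=\tfrac N2\textstyle\sum_r\big(c_r^2-(c_r^\emptyset)^2\big).$$
Define regularized power sums by
$$\sum_{x\text{ of class }r}e^{xz}=\frac1z+c_r+\sum_{k\geq1}P_{k,r}\frac{z^k}{k!},\qquad \bar P_k=\frac1N\sum_rP_{k,r}.$$
They generate the algebra $\Lambda_N^*$ of \cite{e1}. In its grading, $\bar P_k$ has weight $k+1$ and $P_{k,r}-\bar P_k$ has weight $k$.

Put $e_r=c_{r-1}-c_r$, and let $V(e)$ be the normal-ordered exponential of $e\sum_{n\neq0}\alpha_n/n$. On partitions with core $\eta$, the weight ${\bf w}_{N,\eta}$ is the hook length ratio above, scaled to equal $1$ at $\eta$. By \cite[\S1]{e2}, where its sign is fixed,
\begin{equation}\label{w}
{\bf w}_{N,\eta}(\lambda)=\prod_{r\bmod N}\langle v_{\lambda^r}\,|\,V(e_r)\,|\,v_{\lambda^{r-1}}\rangle .
\end{equation}
The bracket of a function $F$ is
$$\langle F\rangle_\eta=\frac{\sum_\lambda q^{|\lambda|/N}{\bf w}_{N,\eta}(\lambda)F(\lambda)}{\sum_\lambda q^{|\lambda|/N}{\bf w}_{N,\emptyset}(\lambda)},\qquad \langle F\rangle=\langle F\rangle_\emptyset .$$

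Let ${\bf g}_\mu$ be the function ${\bf g}^N_\mu$ of \cite[\S4.2]{e1}. On the empty core it is the ratio of central characters ${\bf f}_{N,\dots,N,\mu}/{\bf f}_{N,\dots,N}$. On any core it is a polynomial in the $P_{k,r}$, which is constant if $|\eta|=|\mu|$ and vanishes unless $|\mu|-|\eta|\in N\Z_{\geq0}$. The {\it connected part} $F^\circ$ of a function $F$ on vectors is defined by $F(\mu)=\sum\prod_BF^\circ(\mu^B)$, summed over set partitions of the entries into blocks $B$.

\begin{definition}\label{series}
Fix constants $\gamma_\eta$ with $\gamma_\emptyset=1$. Then $|\!\Aut\mu|\,H_N^\circ(\mu,q)$ is the connected part of $|\!\Aut\mu|\sum_\eta\gamma_\eta\langle{\bf g}_\mu\rangle_\eta$.
\end{definition}

The tiling series have this form. For example, when $N\leq4$ one takes $\gamma_\eta=0$ for $\eta\neq\emptyset$. The standard trace formula for vertex operators, applied to \eqref{w}, gives
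\begin{equation}\label{prod}
\sum_\lambda{\bf w}_{N,\eta}(\lambda)\prod_rq_r^{|\lambda^r|}=\prod_{m\geq1}\frac{\prod_r(1-q_rq_{r+1}\cdots q_{r+m-1})^{e_re_{r+m}}}{1-(q_0\cdots q_{N-1})^m}.
\end{equation}

\begin{lemma}\label{cores}
Let $\eta\neq\emptyset$. Then $\langle1\rangle_\eta$ is exponentially small at $q=\zeta_Ne^{-1/\ell}$. At $q=e^{-1/\ell}$ it equals $C\ell^k$ up to an exponentially small error, where $k$ is at least the number of removable boxes of $\eta$.
\end{lemma}

\begin{proof}
The integers $n_r=e_r+1/N$ have sum $1$. The core has $n_r$ addable boxes of content $r$ mod $N$ if $n_r\geq0$, and $-n_r$ removable ones otherwise. So $k=\frac12(\sum n_r^2-1)$ satisfies the stated bound.

Put $\rho_j=\sum_rn_rn_{r+j}$. Summing by parts twice gives $\sum_{0<j<N}\rho_j\,j(j-N)=4|\eta|$. Hence \eqref{prod} becomes
$$\langle1\rangle_\eta=\prod_{0<j<N}\mathfrak k_j^{\,\rho_j/2},\qquad \mathfrak k_j=q^{j(j-N)/2N}\prod_{m\geq1}\frac{(1-q^{Nm-j})(1-q^{Nm-N+j})}{(1-q^{Nm})^2}.$$
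The $\mathfrak k_j$ are Klein forms, of weight $-1$. By Jacobi's transformation, $\ell\,\mathfrak k_j(e^{-1/\ell})$ converges exponentially fast to a nonzero constant. Also a power of $\langle1\rangle_\eta$ is modular for $\Gamma_1(N)$ and vanishes at the cusp $\infty$, which is equivalent to the cusp $1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
Both strata have dimension one. Since $N$ is prime, an $N$-core of size $N$ is not a rectangle. So by Lemma \ref{cores}, every term of $H_N^\circ$ involving a nonempty core has the form $C\ell^k$ with $k\geq2$. If the limit \eqref{conj} exists, these terms cancel and only $\langle{\bf g}_\mu\rangle$ remains.

The formula for the characters of hooks gives, for $\mu$ of size $N$ with three parts,
$$|\!\Aut\mu|\,{\bf g}_\mu(\lambda)=\frac{N}{\prod\mu_i}\sum_r|\lambda^r|\cdot[y^r]\frac{\prod(1-y^{\mu_i})}{1-y}.$$
Differentiating \eqref{prod} gives, for $0<j<N$ and $q=e^{-1/\ell}$,
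$$N\big\langle|\lambda^{j-1}|-|\lambda^j|\big\rangle=\sum_{m\equiv j}\frac{q^m}{1-q^m}-\sum_{m\equiv-j}\frac{q^m}{1-q^m}=:G_j\sim\ell\,\theta\cot j\theta,$$
where $\theta=\pi/N$. The two values of $|\!\Aut\mu|\langle{\bf g}_\mu\rangle$ are therefore $2G_1/(N-2)$ and $(G_1+G_2)/(N-3)$. The ratio of the second to the first tends to
$$\frac{N-2}{N-3}\cdot\frac{\sin\theta\sin3\theta}{\sin^22\theta}.$$
The second factor is a cyclotomic unit, so the product is not a unit.

With labelled singularities, each stratum consists of the multiples of one doubled triangle. In our normalization the two volumes are equal. Any side of the triangle generates the module of periods, so in the other normalization their ratio is a product of ratios of sines of multiples of $\theta$. This is a unit.
\end{proof}

\subsection{Curves over the cuspidal orbifold}
Let $N\geq2$. Let $E$ be the cubic $y^2=x^3$, with point at infinity $o$. The group $G=\langle\zeta_N\rangle$ acts by $(x,y)\mapsto(\zeta_N^{-2}x,\zeta_N^{-3}y)$, hence with weight one on $H^1(E,\mathcal O)\cong T_oE$. Let $\C^*\supset G$ act on $\C^2$ with weights $\pm1$.

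Let $\mathcal I$ be the moduli space of $G$-invariant curves $Z\subset\C^2\times E$ which are finite and flat over $E$ and have $\chi(\mathcal O_Z)=0$. These are the equivariant maps of degree zero from $E$ to the Hilbert scheme of points of $\C^2$. As $E$ is Gorenstein, $\mathcal I$ has a virtual class \cite{bf,gp}. We integrate by $\C^*$-localization, and set the equivariant parameter to $1$. A {\it descendant} is a polynomial in the Chern characters of the $G$-eigenbundles of $H^0(\mathcal O_{Z_o})$, where $Z_o$ is the fiber over $o$. The precise form of Theorem \ref{enum} is:

\begin{proposition}
The space $\mathcal I$ is a disjoint union of spaces $\mathcal I_{\eta,k}$, whose fixed points are the partitions of size $k$ with core $\eta$. For fixed $\eta$, the restrictions of descendants to fixed points are exactly the elements $F$ of $\Lambda_N^*$, and
$$\int_{[\mathcal I_{\eta,k}]^{\rm vir}}F=C_\eta\sum_{|\lambda|=k}{\bf w}_{N,\eta}(\lambda)F(\lambda),\qquad C_\eta\neq0,\quad C_\emptyset=1.$$
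\end{proposition}

\begin{proof}
A map of degree zero is constant. So $\mathcal I$ is the $G$-fixed locus of the Hilbert scheme, with obstruction bundle $(T\otimes H^1(E,\mathcal O))^G$. At a fixed point $\lambda$, let $\chi_\lambda(t)$ be the character of $H^0(\mathcal O_{Z_o})$. Then
$$S_\lambda(t):=\sum t^{\lambda_i-i+1/2}=(t^{1/2}-t^{-1/2})^{-1}+(t^{1/2}-t^{-1/2})\chi_\lambda(t).$$
Expanding at the $N$th roots of unity proves the first two claims. The tangent weights at $\lambda$ are the hook lengths and their negatives. So the localization weight, divided by its value $C_\eta$ at $\eta$, is $\pm{\bf w}_{N,\eta}(\lambda)$.

To find the sign, fix the quotients and vary the core; compare \cite{co}. The tangent character is $S_\emptyset(t)S_\emptyset(t^{-1})-S_\lambda(t)S_\lambda(t^{-1})$. Subtract that of $\eta$ and split $S_\lambda$ by classes. The part of weight $-1$ mod $N$ is $\sum_rt^{Ne_r}\chi_r(t^N)$, where $\chi_r$ is a Laurent polynomial independent of the core and $\chi_r(1)=|\lambda^{r-1}|+|\lambda^r|$. So the normalized localization weight is a rational function of the $e_r$ with leading term
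$$\prod_r(-e_re_{r+1})^{|\lambda^r|}\big(\dim\lambda^r/|\lambda^r|!\big)^2 .$$
The polynomial \eqref{w} has the same leading term. The squares of the two functions agree on a Zariski dense subset of the hyperplane $\sum e_r=0$, so the functions agree on it.
\end{proof}

\section{Shifted-symmetric polynomials of top weight}\label{top}

\subsection{A residue formula}
In this section $\lambda$ has empty core. Write $a=\mu/N=(a_1,\dots,a_n)$ for the vector of angles. We allow any positive entries in $\frac1N\Z$, whether or not they satisfy the Gauss--Bonnet formula. Call $a$ {\it integral} if all entries are integers, and {\it fractional} if none is. Let
$$b(a)=|a|-\#\{i:a_i\in\Z\},\quad\text{increased by $2$ if $a$ is integral.}$$
For a stratum, this is the rank of the area form. By the Murnaghan--Nakayama rule,
$$|\!\Aut\mu|\,{\bf g}_\mu(\lambda)=\frac{N^{|a|-n}}{\prod a_i}\cdot\frac{\langle v_\emptyset\,|\,e^{\alpha_N}\prod\alpha_{\mu_i}\,|\,v_\lambda\rangle}{\langle v_\emptyset\,|\,e^{\alpha_N}\,|\,v_\lambda\rangle}.$$
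Let $K(a)$ be the connected part of the left side, and $\kappa(a)$ that of the last ratio. They differ by the displayed constant, and vanish unless $|a|\in\Z$.

For a series in $\C((y^{-1}))$, let $(\cdot)_+$ denote the polynomial part, $(\cdot)_-$ the rest, and $\Res$ the coefficient of $y^{-1}$. Split $\cK=\C((y^{-1}))^N$ accordingly as $\cK_+\oplus\cK_-$, with projections $\pi_\pm$. Put $\pi_{ij}=\pi_+$ for $i<j$ and $\pi_{ij}=-\pi_-$ for $i>j$. For $n\geq2$ operators which raise degrees by a bounded amount, define
$$\co{T_1,\dots,T_n}=-\sum{\rm tr}\,\big(T_{i_1}\pi_{i_1i_2}T_{i_2}\pi_{i_2i_3}\cdots T_{i_n}\pi_{i_ni_1}\big),$$
summed over cyclic orderings. By Wick's theorem, this is the connected vacuum expectation in the half-infinite wedge with vacuum $\cK_-$. It vanishes if $T_1$ preserves $\cK_+$ or $T_n$ preserves $\cK_-$. For $n\geq3$, exchanging two neighbors changes it by the same expression with their commutator in their place.

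Fix $h\gg0$ and discard the beads below $-h$. Each class retains $h$ beads. Let $x_r$ be the lowest one of class $r$, and put
$$\Delta_r(y)=\frac{\prod_{x\text{ of class }r}(y-x)}{\Gamma(y-x_r+1)},\qquad R_{a,r}(y)=\frac{\Delta_{r'}(y-a)}{\Delta_r(y)},\quad r'=r-Na .$$
These do not depend on $h$, and $R_{a,r}$ is rational. Define an operator $T_a$ on $\cK$ by $(T_af)_r(y)=R_{a,r}(y)f_{r'}(y-a)$. The following extends Frobenius's residue formula for characters.

\begin{proposition}\label{res}
For $n\geq2$ we have $\kappa(a)=\co{T_{a_1},\dots,T_{a_n}}$. For an integer $m$ we have $\kappa(m)=-\frac1m\sum_r\Res R_{m,r}$.
\end{proposition}

\begin{proof}
For $j\in X$ with $-h<j<0$, consider the function equal to $1/\Gamma(y-j+1)$ on the class of $j$ and to zero on the other classes. Apply to these functions $\exp(\sum t_i\tau_i)$, where $\tau_if(y)=f(y-a_i)$. The determinant of their values at the beads is $\langle v_\emptyset|e^{\alpha_N}e^{\sum t_i\alpha_{\mu_i}}|v_\lambda\rangle$.

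Divide the component of class $r$ by $\Delta_r$. Our functions become a basis of the space $W\subset\cK_-$ spanned by the fractions $1/(y-x)$, for $x$ a bead. The shift $\tau_i$ becomes $T_{a_i}$, which preserves $W\oplus\cK_+$. Evaluation at the beads has kernel $\cK_+$. So the determinant, divided by its value at $t=0$, is $\det_W(\pi_-e^{\sum t_iT_{a_i}})$. Wick's theorem gives the first formula. For the second, the diagonal entry of $\pi_-T_m$ at $1/(y-x)$ is $-\frac1m$ times the residue of $R_{m,r}$ at $x$.
\end{proof}

Encode the generators of $\Lambda_N^*$ in the series
$$\log Y=\log y-\sum_{k\geq1}\frac{\bar P_k}{y^{k+1}},\qquad U_r=-c_r\log y+\sum_{k\geq1}\frac{P_{k,r}-\bar P_k}{ky^k}.$$
Let $\Phi_m=(Y^m)_+$. The series $\Phi_mY'/Y$ has polynomial part $\Phi_m'/m$ and no residue. So there is a derivation $D_m$ of $\Lambda_N^*$ with
$$D_m\log Y=-(\Phi_mY'/Y)_-,\qquad D_mU_r=-(\Phi_mU_r')_- .$$

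\begin{proposition}\label{wt}
The weight of $\kappa(a)$ is at most $b(a)$. For $a$ fractional and $k,m$ integers, the following hold up to terms of lower weight:
\begin{align*}
\kappa(a)&=\co{Y^{a_1}e^{U_r-U_{r'}},\dots,Y^{a_n}e^{U_r-U_{r'}}},&\kappa(a,m)&=-mD_m\kappa(a),\\
\kappa(m)&=-\tfrac Nm\Res Y^m,&\kappa(k,m)&=N\Res Y^k\Phi_m' .
\end{align*}
\end{proposition}

\begin{proof}
Stirling's series gives
$$-\log\Delta_r={\rm const}+y\log y-y-c_r\log y+\sum_k\frac{P_{k,r}}{ky^k}.$$
Give $y^j$ in the $r$th summand of $\cK$ the weight $j+c_r$. Then $T_a$ has weight at most $a$, and its top part is multiplication by $Y^ae^{U_r-U_{r'}}$. This proves all the formulas but the second.

Now let $n\geq3$ and list the integer entries last. The last operator $T_m$ is a sum $T^++T^-$, where $T^\pm$ has coefficient $(R_{m,r})_\pm$ and preserves $\cK_\pm$. Moving $T^+$ to the left gives
$$\co{T_1,\dots,T_{n-1},T_m}=\sum_i\co{T_1,\dots,[T_i,T^+],\dots,T_{n-1}} .$$
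The top part of $T^+$ is the scalar $\Phi_m$, so each commutator loses one unit of weight. If $T_i$ belongs to an integer entry, the commutator is again a diagonal shift operator with scalar top part. So we may repeat the step while three operators remain. This gives the bound.

Finally, $R_{m,r}=Y^m(1+mU_r')$ up to scalars of weight $m-1$ and terms of lower weight. So the top part of $[T_a,T^+]$ is
$$R_{a,r}\big(m\Phi_mR_{a,r}'/R_{a,r}-a\Phi_m'-m(\Phi_m(U_r-U_{r'})')_+\big)=-mD_mR_{a,r}.\qedhere$$
\end{proof}

We write $\bk(a)$ for the part of $K(a)$ of weight $b(a)$.

\subsection{Splittings}
The next definition will also index boundary divisors of strata.

\begin{definition}\label{split}
A {\it splitting} of $(a,m)$ consists of the following data.
\begin{itemize}
\item A set $I$ of indices, and a rational function $\Psi$ on $\mathbb P^1$ with marked points $x_0$ and $x_i$, $i\in I$. It has a zero of order $Na_i$ at $x_i$, and its other zeroes have order $N$. It takes the value $1$ with multiplicity $m$ at $x_0$, and has no other ramification over $\C^*$. The orders of its poles are denoted $\nu_e$.
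\item A partition of the poles and the remaining indices into blocks $B$, each containing a pole. Giving a pole the angle $\nu_e/N$, each block defines a vector $a^B$.
\end{itemize}
We require that a pole with $N\mid\nu_e$ is the only pole in its block, and that one of the following holds:
\begin{enumerate}
\item[(i)] Exactly two zeroes or poles have order not divisible by $N$, no $a_i$ with $i\in I$ is an integer, and the blocks of the poles with $N\mid\nu_e$ are integral.
\item[(ii)] All orders are divisible by $N$, the set $I$ has one element, and at most one block is not integral.
\end{enumerate}
For a function $F$ on vectors, sum over isomorphism classes of splittings to define
$$\mathcal S_mF(a)=\frac1{mN}\sum\frac{\prod_e\nu_e}{|\!\Aut|}\prod_BF(a^B).$$
\end{definition}

\begin{proposition}\label{graph}
If $a$ is fractional or is a single integer, then $\mathcal S_m\bk(a)=-\frac1m\bk(a,m)$.
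\end{proposition}

\begin{proof}
Multiply a permutation of type $(N,\dots,N,\mu)$, with the cycles of $\mu$ labelled, by a marked $m$-cycle. The orbit of the two permutations which contains the $m$-cycle defines a connected cover $\Psi$, branched as in Definition \ref{split}, of some genus $g_0$. Given the product, with labelled cycles $\nu_e$, each cover arises in $\prod\nu_e/|\!\Aut\Psi|$ ways. This expands ${\bf f}_m{\bf g}_\mu$ in the functions ${\bf g}$.

Take connected parts. The product contributes nothing, so
$$\sum\frac{\prod\nu_e}{|\!\Aut|}\prod_BK(a^B)=0,$$
where the sum is over all covers and all partitions into blocks containing a pole.

By Riemann--Hurwitz, $\Psi$ has $m+1-2g_0-|I|-\#\{\text{poles}\}$ unmarked zeroes. Let $n'$ count the zeroes and poles of order not divisible by $N$. Let $\epsilon\geq0$ be the number of poles with $N\mid\nu_e$ minus the number of integral blocks. By Proposition \ref{wt}, a term has weight at most
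$$|a|-\#\{i:a_i\in\Z\}+m+1-(2g_0+n'+2\epsilon).$$
For fractional $a$ the parenthesis is at least $2$. In either case, the terms of weight $b(a,m)$ are the splittings and the terms with $g_0=n'=0$ and $I=\emptyset$. In the latter, $\Psi$ is the $N$th power of a rational function of degree $m+1-\#\{\text{poles}\}$ with a point of multiplicity $m$. So $\Psi=(1-z^m)^N$, and the term is $NK(a,m)$.
\end{proof}

\section{Vertex operators near a root of unity}\label{vertex}

\subsection{Growth of the brackets}
From now on
$$q=\zeta_Ne^{-1/\ell},\qquad L=2\pi i\ell/N,\qquad M=4\pi^2\ell/N .$$
For $F$ of weight $k$ put $F^\sharp=L^{-k}F$, and extend linearly.

A {\it point} $x$ is a homomorphism from $\Lambda_N^*$ to a ring of power series in formal variables $s$. We record it by the series $Y$ and $U_r$. Let $x_\emptyset$ be evaluation at the empty partition. Let $\phi(y)=y-t(y)$, with $t\in\C[y][[s]]$ vanishing at $s=0$. Define $\phi^*x_\emptyset$ by substituting $\phi(y)$ for $y$ in $\log Y$ and $U_r$, and discarding polynomial terms. This is a point provided that $\log Y$ acquires no residue, a condition which determines $t(0)$ from the other coefficients of $t$.

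For $\mathsf H\in\C[\bar P_k][[s]]$ vanishing at $s=0$, put $\nabla\mathsf H=\sum_ky^k\,\partial\mathsf H/\partial\bar P_k$. Let $x_{\mathsf H}$ be the unique solution of
\begin{equation}\label{fix}
x_{\mathsf H}=\phi^*x_\emptyset,\qquad t=\tfrac1N\nabla\mathsf H(x_{\mathsf H})+{\rm const}.
\end{equation}

\begin{theorem}\label{asym}
The cumulant of $F_1^\sharp,\dots,F_k^\sharp$ under $\langle\cdot\rangle$ is $O(\ell^{1-k})$. Coefficient by coefficient in $s$,
$$\lim_{\ell\to\infty}\frac{\langle F^\sharp\exp(L^2\mathsf H^\sharp/\ell)\rangle}{\langle\exp(L^2\mathsf H^\sharp/\ell)\rangle}=F(x_{\mathsf H}).$$
For $\eta\neq\emptyset$, every bracket $\langle F\rangle_\eta$ is exponentially small.
\end{theorem}

The idea is to exchange the two periods of a torus, so that the exponential becomes a line across which the fermions jump. For free fermions without vertex operators, this point of view appears in work of Downing and Watts \cite{dw}.

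\begin{proof}
We use the formal Laplace method. Suppose that $\log\langle\exp(M\sum\tau_iX_i)\rangle=MS(\tau)+O(1)$, coefficient by coefficient. A cumulant of products of the $X_i$ is a sum over connected graphs of products of cumulants, and the trees dominate. Hence a $k$th cumulant of polynomials in the $X_i$ is $O(M^{1-k})$. Also $\langle Fe^{M\mathsf H}\rangle/\langle e^{M\mathsf H}\rangle\to F(x)$, where $x=dS(d\mathsf H(x))$. So it suffices to prove such an estimate for the generators, and to find their limits when $\mathsf H=N\sum_{k\geq1}t_k\bar P_k$.

{\it Step 1: Correlators.} Let $\beta=1/\ell-2\pi i/N$. By \eqref{w}, a bracket is a trace of $q^HV(e_{N-1})\cdots q^HV(e_0)$ with diagonal operators inserted. Place $V(e_r)$ at the point $r\beta$ of the torus $\C/(2\pi i\Z+N\beta\Z)$. On the annulus between $r\beta$ and $(r+1)\beta$, put $J(w)=c_r+\sum_{n\neq0}\alpha_ne^{-nw}$ and
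$$\mathcal E(w,w')=\frac{:\exp\int_{w'}^wJ:}{\varsigma(w-w')},\qquad\mathcal E(w+z,w)=\frac1z+\sum_{k\geq0}W_k(w)\frac{z^k}{k!}.$$
By the boson-fermion correspondence, $P_{k,r}$ is the mean of $W_k$ over a vertical circle in this annulus. Since $[\alpha_n,V(e_r)]=(c_r-c_{r-1})V(e_r)$, the trace formula used in \cite[\S5.2]{e1} shows that the normalized trace of $\prod\mathcal E(w_i,w_i')$ is
\begin{equation}\label{gauss}
\prod_i\frac{\exp\int_{w_i'}^{w_i}\bar J}{\Theta(w_i-w_i')}\prod_{i<j}\frac{\Theta(w_i-w_j)\Theta(w_i'-w_j')}{\Theta(w_i-w_j')\Theta(w_i'-w_j)}.
\end{equation}
Here $\bar J$ is the elliptic function with simple poles of residue $c_r-c_{r-1}$ at $r\beta$, and mean $c_r$ on the $r$th annulus. The odd theta function $\Theta(w)\sim w$ is such that $B=-(\log\Theta)''$ has mean zero on vertical circles. Thus $J$ is a Gaussian field with mean $\bar J$ and covariance $B$.

{\it Step 2: Rescaling.} Multiply the coordinate by $L$, which divides $W_k$ by $L^{k+1}$. The periods become $2\pi i$ and $M$, and the poles become $o_r=r(M+2\pi i)/N$. The circles become horizontal lines, and
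$$L^{-k-1}P_{k,0}=\frac1M\int W_k\,dw,\qquad L^{-k}(P_{k,r}-P_{k,r-1})={\rm res}_{o_r}W_k .$$
We may use the first quantity in place of $\bar P_k^\sharp$, from which it differs by $L^{-1}$ times a combination of the second ones. The covariance is now
$$\frac1M+\sum_{j\in\Z}\varsigma(w+jM)^{-2}.$$
The constant $1/M$ amounts to adding to $J$ a Gaussian constant of variance $1/M$, on which we condition. The remaining covariance decays exponentially. Between $o_r$ and $o_{r+1}$, the mean is exponentially close to a constant $c_r+p$. Since $\sum c_r=0$, the Gaussian variable $p$ has mean $O(1/M)$.

In particular $\langle F\rangle_\eta/\langle1\rangle_\eta$ grows at most polynomially, and Lemma \ref{cores} gives the last assertion. Assume from now on that $\eta=\emptyset$.

{\it Step 3: The tilted field.} For fixed $p$, let $G(w,w')$ be the normalized expectation of $\mathcal E(w,w')$ in the presence of
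$$\exp\Big(-\sum t_k\int W_k\,dw+\sum\tau_{k,r}\,{\rm res}_{o_r}W_k\Big).$$
Repeated integrals are taken on nearby disjoint contours, and $w,w'$ lie in the strip of height $2\pi$ bounded by the line of integration. Put $t(y)=\sum_{k\geq1}t_ky^k$.

By \eqref{gauss}, the residues of $W_k(u)\mathcal E(w,w')$ at $u=w$ and $u=w'$ are $\partial_w^k\mathcal E$ and $-(-\partial_{w'})^k\mathcal E$. So moving $w$ upward across the line applies the operator $e^{-2\pi it(\partial_w)}$, and moving $w'$ applies $e^{2\pi it(-\partial_{w'})}$.

Each Taylor coefficient of $G(w+z,w)$ is a finite sum of integrals over connected graphs. So between $o_r$ and $o_{r+1}$ it differs from $G_{c_r+p}(z)$ by an amount exponentially small in the distance to these points. Here $G_c(w-w')$ is the same expectation on the infinite cylinder, with constant mean $c$ and $\tau=0$. We claim that
\begin{equation}\label{bulk}
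G_c(z)=\sum_{n\geq0}\frac{t(\partial_z)^n}{n!}\,\frac{z^ne^{cz}}{\varsigma(z)} .
\end{equation}

On the cylinder, \eqref{gauss} is the Cauchy determinant with kernel $e^{cz}/\varsigma(z)$. Hence the terms of $G_c$ of positive order in $t$ are holomorphic for $|{\rm Im}\,z|<2\pi$, and $e^{-cz}G_c\to0$ as ${\rm Re}\,z\to\pm\infty$. The crossing rule gives
$$G_c(z+2\pi i)=-e^{2\pi i(c+t(\partial_z))}G_c(z).$$
These properties determine $G_c$ order by order, because an entire antiperiodic function which decays at both ends is zero. The right side of \eqref{bulk} has the first two properties. By Lagrange's formula, for ${\rm Re}\,z>0$ it is a sum of multiples of $e^{yz}$ with $y-t(y)\in c+\frac12+\Z$. So it has the third as well.

{\it Step 4: Residues.} Integrate $G(w+z,w)\,dw$ around the rectangle containing $o_r$ whose vertical sides lie halfway to $o_{r\pm1}$. The integrand on the top side is obtained from that on the bottom by applying $\exp2\pi i(t(\partial_w)-t(-\partial_{w'}))$. This operator minus $1$ is divisible by $\partial_w+\partial_{w'}$, and the quotient acts on functions of $w-w'$ as $2\pi i\,t'(\partial_z)$. So up to an exponentially small error,
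\begin{equation}\label{jump}
{\rm res}_{o_r}G(w+z,w)=(1-t'(\partial_z))\big(G_{c_r+p}-G_{c_{r-1}+p}\big).
\end{equation}

The right side does not depend on $\tau$. So for fixed $p$, the logarithm of the tilted partition function is linear in $\tau$, up to exponentially small terms. We may therefore replace $\tau$ by $M\tau$. By Step 3, the logarithm then has the form $MS(p,t,\tau)+O(1)$, with coefficients polynomial in $p$. Laplace's method for the average over $p$ gives the estimate we wanted. The limits of the generators are the Taylor coefficients of $\frac1N\sum_rG_{c_r+p}$ and of \eqref{jump}, at a critical value of $p$.

{\it Step 5: Conclusion.} Send $c/z+\sum P_kz^k/k!$ to $-c\log y+\sum P_ky^{-k-1}$, taken modulo polynomials. Multiplication by $z$ becomes $-\partial_y$, and on regular series $\partial_z$ becomes multiplication by $y$. By \eqref{bulk} and Taylor's formula, the two limits become the values at $x_\emptyset$ of
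$$-\log Y\circ\phi\quad\text{and}\quad-\big((U_r-U_{r-1})\circ\phi\big)',\qquad\phi=y-p-t(y).$$
The first has no residue, since $\frac1M\int W_0\,dw=c_0/L\to0$. This is \eqref{fix}.
\end{proof}

\subsection{The leading coefficient}
Take $\mathsf H=\sum_{m\geq1}s_m\bk(m)$. For $a$ fractional or a single integer, and integers $m_1,\dots,m_j$, define
\begin{equation}\label{A}
A(a,m_1,\dots,m_j)=\partial_{s_{m_1}}\cdots\partial_{s_{m_j}}\,\bk(a)(x_{\mathsf H})\big|_{s=0}\ \in\Q .
\end{equation}
For any vector $a$, let $\dim$ be $|a|$, increased by $1$ if $a$ is integral.

\begin{proposition}\label{lead}
For all $\mu=Na$, we have
$$|\!\Aut\mu|\,H_N^\circ(\mu,q)=L^{b(a)}\ell^{\dim-b(a)}\big(A(a)+o(1)\big).$$
If $a$ is not integral, then $A(a,m)=\mathcal S_mA(a)$.
\end{proposition}

\begin{proof}
Only the empty core matters. The left side is then the sum, over set partitions of the entries, of the cumulant of the functions $K(a^B)$. By Proposition \ref{wt} and Theorem \ref{asym}, a term has order at most $1+\sum_B(b(a^B)-1)$ in $\ell$. This is less than $\dim$ unless the integer entries are singletons and the others form one block. Theorem \ref{asym} evaluates that term as \eqref{A}.

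For the recursion, we claim that when $\mathsf H$ is varied by
$$\bk(m)+\frac1m\sum_ks_k\bk(k,m),$$
the point $x_{\mathsf H}$ moves along the vector field $\frac{N^{m-1}}mD_m$. After rescaling the $s_k$, we may replace $\bk$ by the top part of $\kappa$ and the vector field by $D_m$.

Modulo constants, $\nabla\kappa(k)=N\Phi_k$, so $t=\sum s_k\Phi_k$. Flowing along $D_m$ composes $\phi$ with $y-\epsilon\Phi_m$, and so changes $t$ by $\Phi_m-\sum s_k\Phi_m\Phi_k'$. This agrees with the variation of \eqref{fix}, because modulo constants
\begin{align*}
\tfrac1{mN}\nabla\kappa(k,m)&=\big(\Phi_m(Y^k)_-'\big)_+-\tfrac km(Y^k\Phi_m')_+,\\
D_m\Phi_k&=-\big(\Phi_m(Y^k)'\big)_++\tfrac km(Y^k\Phi_m')_+,
\end{align*}
and the sum of these is $-\Phi_m\Phi_k'$. This proves the claim.

Apply it to $\bk(a)$ with $a$ fractional. By Propositions \ref{wt} and \ref{graph}, at the point $x_{\mathsf H}$,
$$\partial_{s_m}\bk(a)=\mathcal S_m\bk(a)+\sum_{k,j}s_k\,\frac{\partial\,\mathcal S_m\bk(k)}{\partial\,\bk(j)}\,\partial_{s_j}\bk(a).$$
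Differentiating in the variables $s$ distributes further integer entries among the blocks. The first term gives the splittings of type (i). The second gives those of type (ii), with $k$ the entry in $I$ and $j$ the angle of the pole in the non-integral block.
\end{proof}

\section{Moduli of $N$-differentials}\label{moduli}

\subsection{Strata and their boundary}
Let $\mathcal H(a)$ be the stratum with labelled singularities $x_i$ of angle $2\pi a_i$. An $N$th root $\omega$ of the differential is a one-form with values in a unitary local system. Period coordinates identify the tangent bundle with the twisted cohomology $V=H^1_c(\Sigma\setminus\{x_i\})$, see \cite{kdiff}. Let $Q$ be the area form on $V$, and let $b_-$ be its negative index. Normalize Lebesgue measure as in the introduction, but without the factor $N/2$, and put
$$\cV(a)=(-1)^{b_-}\pi^{-b}\int_{\mathcal H(a)}e^{-Q}.$$
Set $\cV(a)=0$ unless $|a|=2g-2+n$ for an integer $g\geq0$. By homogeneity,
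$$(2\pi i/N)^b\,\cV(a)=i^\sigma\dim!\,|\!\Aut\mu|\Vol(\mathcal H^1_N(\mu-N)).$$
So by Proposition \ref{lead}, Theorem \ref{main} states that $A=\cV$.

\begin{lemma}\label{abelian}
If $a$ is integral, then $A(a)=\cV(a)$.
\end{lemma}

\begin{proof}
For $N=1$ the series counts lattice points, and Theorem \ref{main} holds by \cite{eo1}. For general $N$, taking $N$th powers divides $\cV$ by $N$. The number $A(a)$ is $N^{b-1}$ times a polynomial of weight $b$ in the $\bar P_k(\emptyset)$, with coefficients independent of $N$. As $\bar P_k(\emptyset)$ scales by $N^{-k-1}$, it too is divided by $N$.
\end{proof}

Now suppose that $a$ is not integral. We use the space of multi-scale $N$-differentials \cite{ms,cmz}. Its boundary points are nodal curves whose components are arranged in levels $0,1,\dots,\bot$, from top to bottom. We need three facts about it.

\smallskip
(B1) {\it Coordinates.} Near a boundary point there are orbifold coordinates consisting of $t_0\in\C^*$, parameters $t_1,\dots,t_\bot$ for the levels, a parameter $q_h$ for each horizontal node, and moduli $w$ of the individual levels. Level $j$ has size $T_j=t_0t_1^{k_1}\cdots t_j^{k_j}$ with $k_i\geq1$, and
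$$Q\asymp|t_0|^2+\sum_h|T_{j(h)}|^2\log|q_h|^{-1}.$$
Each of the logarithmic vector fields $t_j\partial_{t_j}$, $q_h\partial_{q_h}$, $\partial_w$ belongs to a level. Divided by the sizes of their levels, they form a frame of Deligne's extension of $V$; see \cite[\S6]{cmz2} and \cite{cmsw}. Let $n_j\geq1$ be the number of coordinates of level $j$ other than the $q_h$. The cycles on the bottom level span a subspace of $V^*$ of dimension $n_\bot$.

\smallskip
(B2) {\it Ranks.} Consider two levels and no horizontal nodes. The absolute twisted cohomology of a component $C$ has rank $b_C=2g_C$ if $C$ has trivial holonomy. Otherwise its rank is $2g_C-2$ plus the number of marked points and nodes of non-integer angle. Therefore
$$b-\sum b_C=2\big(\#\{\text{nodes of integer angle}\}-\#\{\text{trivial components}\}\big).$$
This is twice the dimension spanned by the vanishing cycles. It is zero exactly when each node of integer angle cuts off a tree of trivial components.

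Say that the degeneration has {\it full rank} if $b$ is the sum of the $b_C$ over the top level. Then the above difference is zero. Each bottom component is rational, has zero or two points of non-integer angle, and carries an exact form $df$.

\smallskip
(B3) {\it Plumbing.} Suppose that the degeneration has full rank, with a single bottom component. Let $\nu_e$ be the orders of the poles of $f^N$. As there are no residues, the nearby surfaces are obtained by gluing $\epsilon(df)^N$ directly to the $N$-differentials on the top level. The gluing parameters $z_e$ of the nodes are arbitrary solutions of $z_e^{\nu_e}=\epsilon$. So, summed over the branches through given limit data, the scale $\epsilon^{1/N}$ of $f$ vanishes to order $\frac1N\prod\nu_e$.

\subsection{Fractional angles}

\begin{proposition}\label{frac}
If $a$ is fractional, then $A(a)=\cV(a)$.
\end{proposition}

We compare both sides with a Hodge integral. We may assume $|a|\in\Z$. Let $\epsilon_i$ be the fractional part of $a_i$, and order the entries so that $a_1$ is largest.

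Let $\overline{\mathcal R}_g$ be the stack of admissible $\Z/N$-covers of genus $g$ curves with monodromies $N\epsilon_i$. Let $\mathbb E$ be the eigenbundle of the Hodge bundle whose sections are locally $z^{\epsilon_i}dz/z$ times a holomorphic function. The conjugate eigenbundle $\mathbb E'$ has rank $b_-=g-1+\sum\epsilon_i$. For $|a|=2g-2+n$, put
$$I(a)=\prod_i\frac{\Gamma(a_i+1)}{\Gamma(\epsilon_i)}\int_{\overline{\mathcal R}_g}c_{b_-}(\mathbb E'^\vee)\prod_i\psi_i^{a_i-\epsilon_i},$$
with $\psi_i$ pulled back from $\overline{\mathcal M}_{g,n}$. Put $I(a)=0$ if there is no such $g$.

At the empty partition, multiply the $r$th summand of $\cK$ by $\Delta_r$. Then $\cK_\pm$ is spanned by the $f_x=1/\Gamma(y-x+1)$ with $x\in X$ and $\pm x>0$. Proposition \ref{wt} becomes
\begin{equation}\label{AY}
\co{Y^{a_1},\dots,Y^{a_n}}=N^{n-|a|}A(a)\textstyle\prod a_i .
\end{equation}

\begin{lemma}\label{hodge}
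We have $\co{y^{a_1},\dots,y^{a_n}}=N^{n-|a|}I(a)$.
\end{lemma}

\begin{proof}
This is a limit of the operator formalism of \cite{op,jo}, which we derive directly. Let $z_i>0$ with $z_i+\epsilon_i\in\Z$. Count connected genus $g$ covers of $\mathbb P^1$ with profile $(N,\dots,N)$ over $0$, labelled profile $(Nz_i)$ over $\infty$, and $k=2g-2+n+\sum z_i$ simple branch points. By \cite[Theorem 1]{jpt}, their number is
$$k!\,N^k\prod_i\frac{z_i^{z_i+\epsilon_i-1}}{\Gamma(z_i+\epsilon_i)}\ \mathcal J_g(z),\qquad\mathcal J_g(z)=\int_{\overline{\mathcal R}_g}\frac{c(\mathbb E'^\vee)}{\prod(1-z_i\psi_i)}.$$
By Frobenius's formula it is also $k!/\prod Nz_i$ times the coefficient of $U^k$ in the connected vacuum expectation of $\prod\alpha_{Nz_i}\,e^{U{\bf f}_2}e^{\alpha_{-N}/N}$.

Let $E_m(w)f_x=e^{w(x+m/2)}f_{x+m}$ and $u=N^2U$. Conjugation by the two exponentials turns $\alpha_{Nz}$ into
$$\sum_{j\geq0}\frac{(\varsigma(uz)/N)^j}{j!}E_{j-z}(uz).$$
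With $\mathsf S(w)=\varsigma(w)/w$, we obtain
\begin{multline*}
\sum_gu^{2g-2+n}N^{2-2g}\mathcal J_g(z)=\\
\sum_{m}\prod_i\frac{z_i^{m_i-\epsilon_i}\,\Gamma(z_i+\epsilon_i)}{\Gamma(z_i+m_i+1)}\,\mathsf S(uz_i)^{z_i+m_i}\,\co{E_{m_1}(uz_1),\dots,E_{m_n}(uz_n)}.
\end{multline*}
Here $m_i\in\epsilon_i+\Z$ and $\sum m_i=0$. A term vanishes unless all the sums $m_j+\dots+m_n$ are nonnegative.

Take the coefficient of $u^{|a|}$, so that the left side is a polynomial. For fixed $z_1,\dots,z_{n-1}$, we have $m_i\geq-z_i$ for $i<n$ and $m_n\geq0$. So the right side is a finite sum of rational functions of $z_n$, and we may expand at $z_n=0$. Only terms with $m_n\leq a_n$ contribute to the coefficient of $z_n^{a_n-\epsilon_n}$. This bounds $m_{n-1}$ from below, and we may repeat the argument with $z_{n-1},\dots,z_1$.

The monomial $\prod z_i^{a_i-\epsilon_i}$ has the lowest total degree that occurs. Comparing its coefficients shows that $N^{n-|a|}I(a)$ is the correlator of the operators
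$$\Gamma(a_i+1)\,[w^{a_i}]\sum_{m\in a_i+\Z}\frac{\varsigma(w)^m}{\Gamma(m+1)}E_m(w).$$
This operator is multiplication by $y^{a_i}$. For positive integers $a_i$ that is Newton's interpolation formula, and on both sides the coefficient of $f_{x+a_i-j}$ in the image of $f_x$ is polynomial in $a_i$.
\end{proof}

Put $\mathcal F(t)=1+\sum_{k\geq1}Nk\,\cV(k)\,t^{k+1}$, an even series. The next lemma adapts the method of \cite{sa1}.

\begin{lemma}\label{dress}
Let $\tilde\cV(a)=\cV(a)\prod a_i$. For vectors with a negative entry, set $\tilde\cV=0$, except that $\tilde\cV(-c,c)=c/N$ for $c>0$. Then
$$I(a)=\sum_{h_1,\dots,h_n\geq0}\tilde\cV(a-2h)\prod_i[t^{2h_i}]\mathcal F(t)^{a_i}.$$
\end{lemma}

\begin{proof}
We may assume that $a$ has a genus $g$. Let $\xi=c_1(\mathcal O(1))$ on $\mathbb{PE}$. Mumford's relation $c(\mathbb E)c(\mathbb E'^\vee)=1$, see \cite{bgp}, shows that $\xi^b=0$ and that $\xi^{b-1}$ pushes forward to $c_{b_-}(\mathbb E'^\vee)$.

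For $d_i\in\epsilon_i+\Z$ with $0<d_i\leq a_i$, let $\mathcal P(d)\subset\mathbb{PE}$ be the closure of the locus of smooth curves on which $\omega$ has angles at least $d_i$. Over smooth curves these conditions are transverse, since the obstruction space is dual to the space of flat sections of a nontrivial local system. Put
$$I(a;d)=\prod_i\frac{\Gamma(a_i+1)}{\Gamma(d_i)}\int_{\mathcal P(d)}\xi^{b-1}\prod_i\psi_i^{a_i-d_i}.$$
Then $I(a;\epsilon)=I(a)$. The powers of $\xi$ are represented by the powers of the curvature of the area metric \cite[Theorem 1.4]{cmz}, and the top power is a constant multiple of the volume form \cite[\S1]{sa2}. In our normalization this says that $\int_{\mathcal P(a)}\xi^{b-1}=\cV(a)$, so $I(a;a)=\tilde\cV(a)$. The same formula holds for $\cV(k)$.

The leading coefficient of $\omega$ at $x_i$ vanishes on a divisor of class $\xi+d_i\psi_i$ in $\mathcal P(d)$. This divisor consists of the locus with $d_i$ increased by $1$, and of boundary divisors with $x_i$ on the bottom level. By Mumford's relation on the top level, $\xi^{b-1}$ vanishes on a boundary divisor unless it has full rank.

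In full rank the bottom components can be rescaled independently, without changing the image in $\mathbb{PE}$. So for a divisor there is only one. By (B2) it carries
$$f=z^{d_i}P(z)\big/\textstyle\prod_{l=1}^j(z-y_l)^{k_l},$$
with $P$ a polynomial and $j\geq1$ components of trivial holonomy attached at the $y_l$. Varying $P$ does not change the image either, so $P=1$. The bottom level thus ranges over $\overline{\mathcal M}_{0,j+2}$. The point $\infty$ is either a node of angle $d_i-\sum k_l$ or, if $n=2$, the other marked point.

Consider the first case. The multiplicity is given by (B3), and the push-forward of $\xi^{b-1}$ is the product of the corresponding classes of the top components. The integral over $\overline{\mathcal M}_{0,j+2}$ forces $j=a_i-d_i$. The integral over the $l$th trivial component, of genus $g_l$, forces $k_l=2g_l-1$. So the node at $\infty$ has angle $a_i-2h_i$, where $h_i=\sum g_l$. The contribution is
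$$\binom{a_i}{j}\,[t^{2h_i}](\mathcal F-1)^j$$
times the value of $I(a;d)$ with both $a_i$ and $d_i$ replaced by $a_i-2h_i$. Summing over $d_i$ gives the factor $[t^{2h_i}]\mathcal F^{a_i}$. Doing this for $i=n,\dots,1$ proves the lemma for $n\geq3$.

Let $n=2$. While we treat $x_2$, the second case contributes nothing, since $\psi_1$ appears with exponent $a_1-\epsilon_1\geq g\geq j$. When we then treat $x_1$, the second point has some angle $c$, and the genus is $g'=(a_1+c)/2$. Every $j\leq g'$ occurs, and the same computation gives the additional term $\frac cN[t^{2g'}]\mathcal F^{a_1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frac}]
By Lagrange inversion, $y=Y-\sum_k\frac1kY^{-k}\Res Y^k$. By Proposition \ref{wt} and Lemma \ref{abelian}, at the empty partition this reads $y=Y\mathcal F(1/NY)$. Substitute it into Lemma \ref{hodge}.

The powers of $Y$ commute, and the negative ones preserve $\cK_-$. So a correlator with a negative exponent vanishes if $n\geq3$. For $n=2$, exchanging the two operators changes it by $N\Res Y^{a_1}(Y^{a_2})'$. So the only exception is $\co{Y^{-c},Y^c}=Nc$ with $c>0$.

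By \eqref{AY}, the function $A(a)\prod a_i$ therefore satisfies the equations of Lemma \ref{dress}. These determine $\tilde\cV$ by induction on $|a|$.
\end{proof}

\subsection{Integer angles}
The following recursion is an analogue of the one in \cite{cmsz}. A related identity in the limit $N\to\infty$ appears in \cite{sa2}. As in the work of Eskin, Kontsevich and Zorich on Lyapunov exponents \cite{ekz}, we reduce an integral over the stratum to a boundary term.

\begin{proposition}\label{rec}
If $a$ is not integral, then $\cV(a,m)=\mathcal S_m\cV(a)$.
\end{proposition}

\begin{proof}
Both sides vanish unless $(a,m)$ has a genus. Let $x_0$ be the point of angle $2\pi m$. Trivialize the local system near $x_0$, and let $\mathsf w=\int_{x_0}\omega$. Let $\delta\in V$ be the displacement of $x_0$, that is, the class of the differential of a bump function equal to $1$ near $x_0$. It lies in the kernel of $Q$.

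{\it Step 1: A vector field.} Consider closed twisted forms $\theta$ which equal $\frac1m\,d\log\mathsf w$ near $x_0$ and vanish near the other singularities, modulo differentials of compactly supported sections. They exist because the holonomy is nontrivial, and they form a torsor under $V$. This torsor is flat: we identify nearby surfaces by diffeomorphisms preserving the flat structure near the singularities. Put
$$u=\tfrac i2\int_\Sigma\omega\wedge\bar\theta .$$
Adding $v\in V$ to $\theta$ adds $Q(\omega,v)$ to $u$. For flat $\theta$, Stokes's theorem gives $\partial_\delta u=-\pi$, where $\partial_\delta$ is the holomorphic derivative along $\delta$.

Choose a smooth section $\theta$ over the stratum. Subtracting a local flat section makes $\bar\theta$ a vector field of type $(0,1)$, whose derivatives do not depend on the flat section. Define
$$\cX=(u-\dv\bar\theta)\,\partial_\delta+\partial_\delta\bar\theta .$$
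This is independent of the trivialization near $x_0$. We have $\partial_\delta Q=0$ and $\partial_\delta u=-\pi+(\partial_\delta\bar\theta)Q$, so
\begin{equation}\label{div}
\dv(e^{-Q}\cX)=-\pi e^{-Q}.
\end{equation}

{\it Step 2: Estimates.} In the charts (B1), the monodromy consists of Dehn twists and rotations at $x_0$, and acts unipotently on the torsor. Using a partition of unity on the projectivized space, choose $\theta$ smooth in Deligne's extension and invariant under $\C^*$ in the sense that rescaling $\omega$ only changes the normalization of $\log\mathsf w$. Then $\delta$ and the logarithmic derivatives of $\theta$ are bounded in the frame of (B1). The unbounded terms of $u$ are the logarithms of the boundary coordinates, multiplied by periods of $\omega$ over their vanishing cycles. So
$$|u|\lesssim|t_0|+\sum_h|T_{j(h)}|\log|q_h|^{-1}\lesssim Q/|T_\bot| .$$
Hence the component of $\cX$ along a logarithmic field of level $j$, or its conjugate, is $O\big((1+Q)/|T_jT_\bot|\big)$.

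In logarithmic coordinates, the volume form has a factor $|T_j|^2$ for each coordinate of level $j$. Integrating $(1+Q)e^{-Q}$ over $q_h$ cancels the factor belonging to $q_h$, and leaves $\prod_j|T_j|^{2n_j}$. So all components of $e^{-Q}\cX$ are integrable, except possibly those of the bottom level when $n_\bot=1$.

Let $\varrho$ be a function on the stratum such that, in each chart, $\varrho/|T_\bot|$ is positive, smooth and independent of $t_0$. Let $\chi$ be a function of $\log\varrho$ which increases from $0$ to $1$ on $[-2R,-R]$, with $\chi'=O(1/R)$. On the support of $\chi$ all components are integrable, so there is no flux through the horizontal divisors. By \eqref{div},
\begin{equation}\label{flux}
\pi\int\chi\,e^{-Q}=\int\chi'\,e^{-Q}\,\cX\log\varrho .
\end{equation}
As $R\to\infty$, we may discard terms of $\cX\log\varrho$ which are integrable against $e^{-Q}$. So we need only consider charts with $n_\bot=1$.

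In such a chart, choose a bottom cycle $\gamma$ whose period $T$ is $T_\bot$ times a unit. If the bottom level has a horizontal node, let $\gamma$ be its vanishing cycle, so that $\delta(\gamma)=0$. For a smooth function on the projectivized chart, the logarithmic derivatives of bottom level carry a factor $t_\bot$ or $q_h$, which restores integrability. So we may replace $\varrho$ by $|T|$, and
$$\cX\log|T|=\frac{\delta(\gamma)}{2T}(u-\dv\bar\theta)+\frac1{2\bar T}\,\partial_\delta\overline{\theta(\gamma)} .$$

Here the period $\theta(\gamma)$ is regularized at $x_0$ by subtracting $\frac1m\log\mathsf w$. On the bottom level, $\mathsf w$ scales like $T$, so
$$\theta(\gamma)=-\frac{\delta(\gamma)}m\log T+\text{smooth}.$$
Thus the last term of $\cX\log|T|$ is integrable. If $\delta(\gamma)\neq0$, the bottom level has no horizontal node, and the bound on $u$ makes $u/T$ integrable. In $\dv\bar\theta$, only the derivative along $\bar T$ is not negligible, and it contributes $-\overline{\delta(\gamma)}/m\bar T$. We are left with
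$$\cX\log\varrho=\frac{|\delta(\gamma)|^2}{2m|T|^2}+\text{integrable}.$$

Normalize $\gamma$ by $\delta(\gamma)=1$ and let $R\to\infty$ in \eqref{flux}. We obtain
\begin{equation}\label{sum}
\int_{\mathcal H(a,m)}e^{-Q}=\frac1m\sum_D{\rm ord}_D(T)\int_De^{-Q}.
\end{equation}
The sum is over the two-level divisors with $n_\bot=1$ and $\delta(\gamma)\neq0$. The measure on $D$ comes from $V/\C\delta$.

{\it Step 3: The divisors.} On such a divisor, the bottom cycles span a line on which $\delta$ is nonzero. So all closed bottom cycles are trivial in homology, and $D$ has full rank. The bottom form is $df$, where $f(x_0)=1$ and $f$ vanishes at the other marked points. On a bottom component without $x_0$, the function $f^N$ would be branched only over $0$ and $\infty$, and the component would be unstable. So there is one component.

Since $n_\bot=1$, this component has no further marked point of integer angle if its holonomy is nontrivial, and exactly one if it is trivial. By (B2), the function $\Psi=f^N$ and the top components form a splitting of type (i) or (ii). Conversely, (B3) shows that each splitting whose strata $\mathcal H(a^B)$ are nonempty occurs, with total order $\frac1N\prod\nu_e$.

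Finally, $V/\C\delta$ is the direct sum of the period spaces of the top components. This identification preserves the area forms, and is unimodular on their kernels. So the measure on $D$ is the product measure, and $b$ and $b_-$ are additive. Thus \eqref{sum} is the stated recursion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{abelian} and Proposition \ref{frac}, $A=\cV$ on integral and on fractional vectors. By Propositions \ref{lead} and \ref{rec}, both satisfy the same recursion. In a splitting of $(a,m)$, each non-integral block has fewer integer entries than $(a,m)$. So $A=\cV$ by induction.
\end{proof}

\begin{remark}
Theorem \ref{main} gives the total volume of the components of top dimension. It does not separate them. For integral $a$, it also leaves open whether the next term of the expansion sees the components with nontrivial holonomy.
\end{remark}

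\appendix
\section{Numerical example}

Let $N=2$ and $a=(\frac12,\frac12,2)$. This is the stratum of quadratic differentials on a torus with a double zero and two simple poles. We compute $\cV(a)$ in three ways.

First we use \eqref{A}. We have $\bk(\frac12,\frac12)=2(P_{1,1}-P_{1,0})$. At the empty partition, $c_1=-c_0=\frac14$, $P_{2,r}=c_r^3/3-c_r/12$ and $\Phi_2=y^2+\frac1{48}$. Hence
$$A(a)=D_2\bk(\tfrac12,\tfrac12)=2\Big(P_{2,1}-P_{2,0}+\frac{c_1-c_0}{48}\Big)=-\frac1{24}.$$

Next we use Proposition \ref{rec}. The stratum $\mathcal H(\frac12,\frac32)$ is empty. For pillowcases $\cV(\frac12,\frac12,\frac12,\frac12)=-\frac14$, and for tori $\cV(1)=-\frac1{48}$. The splittings with $|I|=1,0,2$ give, in this order,
$$\cV(a)=\tfrac32\cdot0+\tfrac18\big(-\tfrac14\big)+\tfrac12\big(-\tfrac1{48}\big)=-\frac1{24}.$$

Finally, each surface in the stratum is a double cover of a pillowcase, branched over three corners and a regular point. Marking the point multiplies $-\frac14$ by $2$. Forgetting the labels of the three corners divides by $6$, and doubling the area divides by $2$. The result is again $-\frac1{24}$.

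\begin{thebibliography}{99}
\bibitem{kdiff} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. M\"oller, {\it Strata of $k$-differentials}, Algebr. Geom. 6 (2019).
\bibitem{ms} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. M\"oller, {\it The moduli space of multi-scale differentials}, arXiv:1910.13492.
\bibitem{bf} K. Behrend, B. Fantechi, {\it The intrinsic normal cone}, Invent. Math. 128 (1997).
\bibitem{bgp} J. Bryan, T. Graber, R. Pandharipande, {\it The orbifold quantum cohomology of $\C^2/\Z_3$ and Hurwitz--Hodge integrals}, J. Algebraic Geom. 17 (2008).
\bibitem{co} E. Carlsson, A. Okounkov, {\it Exts and vertex operators}, Duke Math. J. 161 (2012).
\bibitem{cms} D. Chen, M. M\"oller, A. Sauvaget, {\it Masur--Veech volumes and intersection theory: the principal strata of quadratic differentials}, arXiv:1912.02267.
\bibitem{cmsz} D. Chen, M. M\"oller, A. Sauvaget, D. Zagier, {\it Masur--Veech volumes and intersection theory on moduli spaces of Abelian differentials}, Invent. Math. 222 (2020).
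\bibitem{cmsw} M. Costantini, M. M\"oller, J. Schwab, {\it Chern classes of linear submanifolds with application to spaces of $k$-differentials and ball quotients}, arXiv:2303.17929.
\bibitem{cmz} M. Costantini, M. M\"oller, J. Zachhuber, {\it The area is a good enough metric}, arXiv:1910.14151.
\bibitem{cmz2} M. Costantini, M. M\"oller, J. Zachhuber, {\it The Chern classes and Euler characteristic of the moduli spaces of Abelian differentials}, Forum Math. Pi 10 (2022).
\bibitem{dw} M. Downing, G. Watts, {\it Free fermions, KdV charges, generalised Gibbs ensembles and modular transforms}, J. High Energy Phys. (2022).
\bibitem{e1} P. Engel, {\it Hurwitz theory of elliptic orbifolds, I}, Geom. Topol. 25 (2021), 229--274.
\bibitem{e2} P. Engel, {\it Hurwitz theory of elliptic orbifolds, II}, arXiv:1809.07434.
\bibitem{ekz} A. Eskin, M. Kontsevich, A. Zorich, {\it Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).
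\bibitem{eo1} A. Eskin, A. Okounkov, {\it Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. 145 (2001).
\bibitem{eo2} A. Eskin, A. Okounkov, {\it Pillowcases and quasimodular forms}, Progr. Math. 253 (2006).
\bibitem{gp} T. Graber, R. Pandharipande, {\it Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem{jo} P. Johnson, {\it Equivariant Gromov--Witten theory of one dimensional stacks}, arXiv:0903.1068.
\bibitem{jpt} P. Johnson, R. Pandharipande, H.-H. Tseng, {\it Abelian Hurwitz--Hodge integrals}, Michigan Math. J. 60 (2011).
\bibitem{mp} M. M\"oller, M. Prado, {\it Completed volumes and the DR-cycle}, arXiv:2605.27611.
\bibitem{ng} D.-M. Nguyen, {\it Volume forms on moduli spaces of $d$-differentials}, arXiv:1902.04830.
\bibitem{op} A. Okounkov, R. Pandharipande, {\it The equivariant Gromov--Witten theory of $\mathbb P^1$}, Ann. of Math. 163 (2006).
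\bibitem{sa1} A. Sauvaget, {\it Volumes and Siegel--Veech constants of $\mathcal H(2g-2)$ and Hodge integrals}, Geom. Funct. Anal. 28 (2018).
\bibitem{sa2} A. Sauvaget, {\it Volumes of moduli spaces of flat surfaces}, arXiv:2004.03198.
\bibitem{kdv} {\it KdV for completed Masur--Veech volumes and the ADGZZ large genus conjecture for REL Zero}, preprint, arXiv:2612.23334.
\end{thebibliography}

\end{document}
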